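# Optimal bounds on the pair condensate and uniqueness of the ground state in Bose systems with arbitrarily strong repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a homogeneous Bose system at zero temperature in the self-consistent theory of single-particle and pair condensates (the variational Hartree–Fock–Bogolyubov theory). For a bounded integrable repulsive potential with a non-negative Fourier transform, it is proved that the single-particle condensate holds more than 2/3 of the particles, at any density and any intensity of interaction. The best earlier bound was 1/2, and 2/3 is shown to be optimal. It is also proved that the ground state is unique and that its energy is strictly convex in the density. If the Fourier transform may change sign, the optimal constant is 1/2. For contact repulsion with a single momentum cutoff, the pair condensate fraction never exceeds 8.3%. Thus repulsion alone cannot produce the dominant pair condensate reported earlier in this theory at the density of liquid helium.

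**Key words:** Bose–Einstein condensation, pair condensate, depletion, Bogolyubov functional, thermodynamic stability

## 1. Introduction

Interaction expels particles from a Bose condensate even at zero temperature [1]. The effect is small in dilute atomic gases, whereas in liquid ⁴He less than a tenth of the atoms remain at zero momentum [2]. The simplest description that does not assume weak interaction minimizes the full energy over Gaussian states [3–5]. The expelled particles then form correlated pairs with opposite momenta, which are referred to as the pair condensate. Two basic questions about this description are how large the pair condensate can be, and whether the variational principle selects a single state.

Peletminskii, Peletminskii and Poluektov [6] derived the self-consistency equations from the maximum entropy principle and solved them for contact repulsion with a cutoff. They concluded that the pair condensate becomes dominant as the density grows, leaving 5–10% of the particles in the single-particle condensate at helium density. Bulakhov and Peletminskii [7] later pointed out that such solutions are sensitive to the cutoff.

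The mathematical theory of the same functional is due to Napiórkowski, Reuvers and Solovej [8,9]. For regular non-negative potentials with a non-negative Fourier transform, they proved that minimizers exist and analyzed the dilute limit. They also found that minimizers need not be unique at positive temperature. Oldenburg [10] gave a direct existence proof at zero temperature and fixed chemical potential, and showed that more than half of the particles are in the single-particle condensate. To our knowledge, this is the best bound valid at arbitrary coupling, and uniqueness at zero temperature has not been established. The high-density energy was obtained in [11]. For the exact many-body ground state, a recent preprint [12] derives Bogolyubov's depletion formula, which concerns the dilute limit.

In this paper we answer both questions. For the class of potentials treated in [10], we show that the single-particle fraction exceeds 2/3 (section 3) and that this number cannot be increased (section 6). The inequality behind this bound also implies that the ground state is unique and its energy is strictly convex in the density (section 5), although the functional itself is not convex. We then find the optimal bounds for general repulsion (section 7) and for the contact model (section 8), where we identify the origin of the large pair fraction in [6]. Two devices in section 4, the restriction to bounded occupation numbers and the comparison with states shifted in momentum, are taken from [10]. The new ingredients are the deformation (3.1), the identity (5.4) and the examples.

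## 2. Energy functional and basic equations

Consider spinless bosons of mass $m$ in dimension $d\geq1$. We put $\hbar=1$, $\varepsilon_p=p^2/2m$ and $\int_p=(2\pi)^{-d}\int d^dp$. The potential $U(x)$ is even, bounded, integrable and non-negative, with $\int U\,dx>0$. Its Fourier transform $\nu_p$ is real, continuous and square integrable, and $|\nu_p|\leq\nu_0$. In sections 3–6 we also assume
$$\nu_p\geq0. \tag{2.1}$$
Since $U$ is bounded, (2.1) makes $\nu$ integrable.

A homogeneous Gaussian state is specified by the single-particle condensate density $n_0\geq0$ and by the normal and anomalous correlation functions $f_p$ and $g_p$. We take the condensate amplitude real. We also take $f$ and $g$ real and even, which loses nothing (see section 5). The admissible functions satisfy
$$f\geq0,\qquad g^2\leq f(1+f),\qquad \int_p(1+\varepsilon)f<\infty, \tag{2.2}$$
and form a convex set. The total density is $n=n_0+n_1$, where $n_1=\int_pf$. In the ground state, $n_1$ is the pair condensate density $n_{\rm pair}$ of [6].

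The energy density is [6,8]
$$\mathcal E=\tfrac12\nu_0n^2-G,\qquad G=n_0\lambda-K-W, \tag{2.3}$$
where
$$K=\int_p\varepsilon f,\qquad \lambda=-\int_p\nu\,(f+g),\qquad W=W(f,g)=\tfrac12\|f\|^2+\tfrac12\|g\|^2 .$$
Here $\|u\|^2=\langle u,u\rangle$ and
$$\langle u,v\rangle=\int U(x)\check u(x)\check v(x)\,dx,\qquad \check u(x)=\int_pu_pe^{ip\cdot x}.$$
This non-negative form is defined on even real functions in $L^1+L^2$, which include $f$ and $g$. Under (2.1) it equals $\int_p\int_q\nu_{p-q}u_pv_q$. The usual $L^2$ norm is denoted by $\|\cdot\|_2$. By a *ground state* we mean a minimizer of (2.3) at a given $n>0$.

We collect some elementary estimates. The convolution $(\nu*u)_p=\int_q\nu_{p-q}u_q$ equals $\int U\check u\cos(p\cdot x)\,dx$. The Schwarz inequality therefore gives
$$|(\nu*u)_p|^2\leq\nu_0\|u\|^2,\qquad |(\nu*u)_p-(\nu*u)_0|^2\leq\|u\|^2\int U\,[1-\cos(p\cdot x)]^2dx. \tag{2.4}$$
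From (2.2),
$$-\min(\sqrt f,\tfrac12)\leq f+g\leq2f+\min(\sqrt f,\tfrac12). \tag{2.5}$$
Hence $|\lambda|\leq2\nu_0n+\|\nu\|_2\sqrt n$, and the energy is bounded below. Under (2.1) we also have
$$\lambda\leq\|\nu\|_2\sqrt{n_1},\qquad\qquad \|u\|\leq\|v\|\quad\text{if }|u|\leq v. \tag{2.6}$$

Now take $g=-\tau$ and $f=\tau^2$ on a small ball about $p=0$, and zero elsewhere. Then $G=n\tau\int_{\rm ball}\nu+O(\tau^2)$. Thus some state with $f\leq1$ has $G=G_1>0$. Every state of the same density with $G\geq G_1$ satisfies
$$n_0>0,\qquad n_1>0,\qquad \lambda\geq G_1/n,\qquad K+W\leq n\lambda. \tag{2.7}$$

Finally, we introduce the self-consistent fields and the chemical potential,
$$\xi_p=\varepsilon_p+\lambda+n_0\nu_p+(\nu*f)_p,\qquad \Delta_p=n_0\nu_p+(\nu*g)_p,\qquad \mu=\nu_0n-\lambda. \tag{2.8}$$
The fields $\xi_p$ and $\Delta_p$ are the derivatives of $\mathcal E$ with respect to $f_p$ and $g_p$ at fixed $n$. The zero-temperature equations of [6] consist of (2.8) together with
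$$f_p=\frac{\xi_p}{2E_p}-\frac12,\qquad g_p=-\frac{\Delta_p}{2E_p},\qquad E_p=\sqrt{\xi_p^2-\Delta_p^2}. \tag{2.9}$$

## 3. Single-particle condensate fraction

Let $(n_0,f,g)$ minimize the energy at density $n$ among states with $f\leq\kappa$, where $1\leq\kappa\leq\infty$. The case $\kappa=\infty$ is that of a ground state. Finite $\kappa$ is needed only to prove existence.

We return some of the paired particles to the single-particle condensate. Put
$$h=\frac{fg}{1+f},$$
so that $|h|\leq f$. For $0\leq t\leq1$ consider
$$f(t)=t^2f,\qquad g(t)=tg\,\frac{1+tf}{1+f}=t(g-h)+t^2h,\qquad n_0(t)=n-t^2n_1. \tag{3.1}$$
These states are admissible, because $(1+tf)^2\leq(1+f)(1+t^2f)$. They have density $n$ and obey $f(t)\leq\kappa$. The function $G(t)$ is a polynomial whose maximum on $[0,1]$ is at $t=1$. The condition $dG/dt\geq0$ at this point reads
$$(n_0-2n_1)\lambda\geq2K+n_0\int_p\nu\,(f+h)+2\|f\|^2+\langle g,g+h\rangle. \tag{3.2}$$

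The second term on the right is non-negative, since $f+h\geq0$. The last term needs care, because $g_p$ may change sign. We write it as
$$\langle g,g+h\rangle=\tfrac12\|g\|^2+\tfrac12\|g+h\|^2-\tfrac12\|h\|^2 .$$
By (2.6), $\|h\|\leq\|f\|$. Moreover,
$$\int_p\nu\,(g+h)\leq\int_p\nu\,(g+f)=-\lambda<0,$$
so (2.4) at $p=0$ gives $\|g+h\|^2\geq\lambda^2/\nu_0$. Substituting into (3.2), we obtain
$$(n_0-2n_1)\lambda\geq2K+W+\frac{\lambda^2}{2\nu_0}. \tag{3.3}$$

Since $\lambda>0$, it follows that $n_0>2n_1$. Thus, *under condition (2.1), in every dimension and at every density and intensity of interaction, a ground state satisfies*
$$\frac{n_0}{n}>\frac23,\qquad \frac{n_{\rm pair}}{n}<\frac13. \tag{3.4}$$
We shall use (3.3) again through its two consequences
$$\theta\equiv1-\frac{n_1}{n_0}>\frac12,\qquad G\geq K+2n_1\lambda+\frac{\lambda^2}{2\nu_0}. \tag{3.5}$$

## 4. Excitation spectrum and existence of the ground state

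We keep the minimizer of section 3 and compare it with the states
$$f'_p=\tfrac12(f_{p+k}+f_{p-k}),\qquad g'_p=\pm\tfrac12(g_{p+k}+g_{p-k}),\qquad n_0'=n_0.$$
They are admissible by convexity, obey $f'\leq\kappa$, and have the same density. For them $K'=K+n_1\varepsilon_k$ and $\lambda'=-[\nu*(f\pm g)]_k$. The functions $\check f$ and $\check g$ are multiplied by $\cos(k\cdot x)$ and $\pm\cos(k\cdot x)$, so $W'\leq W$. Minimality then requires
$$n_1\varepsilon_k+n_0\{\lambda+[\nu*(f\pm g)]_k\}\geq0 .$$
In terms of (2.8), this means that for all $p$
$$\xi_p+\Delta_p\geq\theta\varepsilon_p+2n_0\nu_p,\qquad \xi_p-\Delta_p\geq\theta\varepsilon_p. \tag{4.1}$$

At zero momentum, (2.8) gives
$$\xi_0+\Delta_0=2n_0\nu_0>n\nu_0,\qquad \xi_0-\Delta_0=2\lambda+2\int_p\nu f\geq\frac{2G_1}{n}.$$
By (2.7), $\|f\|$ and $\|g\|$ are bounded independently of $\kappa$. According to (2.4), $\xi_p$ and $\Delta_p$ are then continuous at $p=0$ uniformly in $\kappa$. Using (4.1) away from $p=0$, we find constants $b,C>0$, independent of $\kappa$ and $p$, such that
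$$\xi_p-|\Delta_p|\geq b,\qquad |\Delta_p|\leq C. \tag{4.2}$$

We may therefore write $\xi=E\cosh2\varphi$ and $|\Delta|=E\sinh2\varphi$ with $\varphi\geq0$. For any numbers $f'=\sinh^2\varphi'$, $\varphi'\geq0$, and $g'$ with $g'^2\leq f'(1+f')$, we have
$$\xi f'+\Delta g'\geq\xi f'-|\Delta|\sqrt{f'(1+f')}=\tfrac12(E-\xi)+E\sinh^2(\varphi'-\varphi). \tag{4.3}$$
Hence the left-hand side has a unique minimum, located at the values (2.9).

Mix the minimizer, with a small weight, with the state that takes these values on a ball and is unchanged outside it. The density can be kept fixed because $n_0>0$. The energy decreases to first order unless (2.9) already holds almost everywhere on the ball. Thus the minimizer satisfies (2.9). By (4.2), $e^{4\varphi}\leq1+2C/b$, so that $f\leq\kappa_0$ for some $\kappa_0\geq1$ independent of $\kappa$.

We now prove existence. For finite $\kappa$, a minimizing sequence $(f,g)$ is bounded in $L^2$, and $K$ is bounded along it. A subsequence converges weakly, and the limit is admissible by convexity. The quantity $\lambda$ converges because $\nu\in L^2$. The density $n_1$ converges because the bound on $K$ controls large momenta. The terms $K$ and $W$ are weakly lower semicontinuous. So a minimizer exists for each finite $\kappa$.

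Since all these minimizers obey $f\leq\kappa_0$, the one for $\kappa=\kappa_0$ minimizes the energy among all states with bounded $f$. Given an arbitrary state, set $f=g=0$ where $f>\kappa$ and add the removed particles to $n_0$. On that set $|g|\leq\sqrt2f$, so the removed parts tend to zero in $L^1$ as $\kappa\to\infty$, and the energy converges. The minimizer is therefore a ground state.

We conclude that *a ground state exists at every density, and every ground state solves (2.9), with*
$$E_p\geq\sqrt{\frac{p^2}{4m}\left(\frac{p^2}{4m}+2n_0\nu_p\right)}. \tag{4.4}$$
The right-hand side is the Bogolyubov spectrum for particles of mass $2m$. The bound $E_p\geq b$ implied by (4.2) is the familiar gap of this approximation [3,6,10].

## 5. Uniqueness and thermodynamic stability

Let $(n_0,f,g)$ be a ground state of density $n$. Let $(n_0',f',g')$ be any admissible state, of any density $n'$, with $n_0'\leq n_0$. We write $\delta f=f'-f$, and similarly for other quantities, and define
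$$\eta=1-\frac{n_0'}{n_0}\in[0,1],\qquad z=\sqrt{K'}-\sqrt K,\qquad X=\langle f,\delta f\rangle+\langle g,\delta g\rangle .$$
The linear part of the change in energy is
$$L=\int_p(\xi\,\delta f+\Delta\,\delta g)=\delta K+\lambda\,\delta n_1-n_0\,\delta\lambda+X. \tag{5.1}$$
By section 4, $L\geq0$, with equality only if $f'=f$ and $g'=g$.

We need a quantitative form of this fact. With $\psi=\varphi'-\varphi$ in the notation of (4.3),
$$|\sqrt{f'}-\sqrt f|=2\cosh(\varphi+\tfrac\psi2)\,|\sinh\tfrac\psi2|\leq e^{\varphi}|\sinh\psi| .$$
Also $Ee^{-2\varphi}=\xi-|\Delta|\geq\theta\varepsilon$ by (4.1). Equation (4.3) and the triangle inequality then yield
$$L\geq\int_pE\sinh^2\psi\geq\theta\int_p\varepsilon\,(\sqrt{f'}-\sqrt f)^2\geq\theta z^2. \tag{5.2}$$

The functional (2.3) is quadratic, so its expansion is exact:
$$\delta\mathcal E-\mu\,\delta n=L+W(\delta f,\delta g)+\tfrac12\nu_0(\delta n)^2-\delta n_0\,\delta\lambda. \tag{5.3}$$
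The last term has no definite sign and is the obstacle to convexity. We eliminate $\delta\lambda$ from it by means of (5.1). Since $\delta n_0=-\eta n_0$ and $\delta n_1=\delta n+\eta n_0$,
$$-\delta n_0\,\delta\lambda=\eta\,(\delta K+\lambda\,\delta n+\eta n_0\lambda+X-L).$$
Completing two squares and using $n_0\lambda-W=G+K$, we arrive at the identity
$$\begin{aligned}\delta\mathcal E-\mu\,\delta n={}&(1-\eta)L+\eta\,\delta K+\eta^2\Big(G+K-\frac{\lambda^2}{2\nu_0}\Big)\\&+W(\delta f+\eta f,\,\delta g+\eta g)+\frac{\nu_0}{2}\Big(\delta n+\frac{\eta\lambda}{\nu_0}\Big)^2 .\end{aligned} \tag{5.4}$$

The second line is non-negative. In the first line, $\delta K=z^2+2z\sqrt K$. Since $\frac12<\theta<1$, (5.2) gives
$$(1-\eta)L+\eta\,\delta K\geq\tfrac12z^2+2\eta z\sqrt K\geq-2\eta^2K .$$
The second inequality in (3.5) compensates for this loss:
$$\delta\mathcal E-\mu\,\delta n\geq\eta^2\Big(G-K-\frac{\lambda^2}{2\nu_0}\Big)\geq2\eta^2n_1\lambda .$$
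This is positive for $\eta>0$. For $\eta=0$, (5.4) gives $\delta\mathcal E-\mu\,\delta n\geq L$. Consequently,
$$\mathcal E'-\mu n'>\mathcal E-\mu n\qquad\text{for every other state with }n_0'\leq n_0. \tag{5.5}$$

If two different ground states had the same density, we could apply (5.5) with the primed state chosen so that $n_0'\leq n_0$, and reach a contradiction. Thus *the ground state is unique at every density*.

The same is true if $g$ may be complex and $f$ may have an odd part $f_{\rm o}$ besides its even part $f_{\rm e}$. The general condition $|g_p|^2\leq f_p(1+f_{-p})$, averaged over $\pm p$, gives
$$({\rm Re}\,g)^2\leq f_{\rm e}(1+f_{\rm e})-f_{\rm o}^2-({\rm Im}\,g)^2 .$$
Dropping $f_{\rm o}$ and ${\rm Im}\,g$ therefore preserves admissibility, and it removes only non-negative terms from $W$. Since the ground state saturates (2.2), both functions vanish in a minimizer. The only remaining freedom is the global phase.

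Let us turn to the ground state energy density $e(n)$, with $e(0)=0$. Using the ground state at $n$ as a trial state at $n'\geq n/3$, with only $n_0$ changed, we find
$$G(n')\geq G(n)+\lambda(n)(n'-n),$$
or equivalently
$$e(n')\leq e(n)+\mu(n)(n'-n)+\tfrac12\nu_0(n'-n)^2. \tag{5.6}$$
Interchanging two nearby densities shows that $e$ is continuous for $n>0$ and that $\lambda(n)$ is non-decreasing. By (2.6), $0<G\leq\|\nu\|_2n^{3/2}$. So $e$ is continuous at zero and grows quadratically at infinity.

Suppose that $e$ is not strictly convex. Then its convex envelope contains a straight segment, and some line lying below $e$ touches it at two densities. By (5.6), the slope of this line equals $\mu(n)$ at any contact point $n>0$. Apply (5.5) to the two contact states, taking as primed the one with the smaller $n_0$ (possibly the vacuum). The strict inequality contradicts the fact that both lie on the line.

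Hence *$e(n)$ is strictly convex*. By (5.6) it is differentiable, with derivative $\mu(n)$, and
$$0<\mu(n')-\mu(n)\leq\nu_0(n'-n)\qquad(n'>n). \tag{5.7}$$
The pressure $P=\mu n-e$ is therefore positive and strictly increasing. Each ground state is also the only minimizer at its chemical potential, so two homogeneous phases cannot coexist at zero temperature. The speed of sound, defined for almost every $n$ by $mu^2=dP/dn$, obeys $0\leq u^2\leq\nu_0n/m$.

Finally, take two ground states with $\delta n>0$, and add (5.1) to the same expression with the states interchanged. The sum is non-negative and equals $\delta\lambda\,(\delta n_0-\delta n_1)-2W(\delta f,\delta g)$. If $\delta\lambda>0$, then $\delta n_0\geq\delta n_1$. If $\delta\lambda=0$, then $L=0$ and $\delta n_1=0$. In both cases *at least half of any added density goes into the single-particle condensate*.

## 6. Strong interaction with an oscillating tail

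We now show that (3.4) is optimal in three dimensions, even for smooth, radial, rapidly decreasing potentials. Lengths are dimensionless and $r=|x|$. For large $R$, put $\omega=R^{-1/4}$ and
$$S(x)=e^{-r^2/R^2}\,\frac{\sin r}{r},\qquad B(x)=e^{-r^2/R^2}\left(\omega+e^{1-\omega^2r^2}\right). \tag{6.1}$$
Considering $r\geq1/\omega$ and $r\leq1/\omega$ separately, we see that $|S|\leq B$.

The function $B$ is a sum of two Gaussians, so $\hat B>0$. The transform of the first Gaussian has integral $\omega$. That of the second has $L^2$ norm $O(\omega^{-3/2})=O(R^{3/8})$. Direct integration gives
$$\hat S_p=\pi^{3/2}\,\frac Rp\,e^{-R^2(p-1)^2/4}\left(1-e^{-R^2p}\right)>0. \tag{6.2}$$
Both $\max\hat S$ and the value of $\hat S$ at $p=1$ equal $\pi^{3/2}R\,[1+o(1)]$. (For $p\leq\frac12$, use $1-e^{-R^2p}\leq R^2p$.) The quantity $\sigma^2=\int S^2dx=\int_p\hat S^2$ lies between two positive multiples of $R$, and
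$$\int|\nabla S|^2dx=O(R),\qquad \int B\,\frac{\sin^2r}{r^2}\,dx\leq4\pi\int_0^\infty B\,dr=O(R^{3/4}). \tag{6.3}$$

Choose
$$U=R\,(B+S),\qquad n=R^{-5/4}.$$
Then $U\geq0$ and $\nu\geq R\hat S>0$. The relevant energy scale is $\Lambda=R\sigma n^{3/2}$, which is of order $nR^{7/8}$.

For an arbitrary state put $y=n_1/n$. In (2.5) we use the bound $\frac12$ for the first Gaussian and the bound $\sqrt f$ for the rest of $\nu$. The Schwarz inequality gives
$$\lambda\leq R\left[\left(\sigma+O(R^{3/8})\right)\sqrt{n_1}+\omega/2\right].$$
Therefore, uniformly over all states,
$$G\leq n_0\lambda\leq\Lambda\left[(1-y)\sqrt y+o(1)\right]. \tag{6.4}$$

For a lower bound, take
$$g=-\frac{\sqrt{n/3}}{\sigma}\,\hat S,\qquad f(1+f)=g^2 .$$
Here $\max|g|=O(R^{-1/8})$, so $f=g^2[1+o(1)]$ uniformly in $p$. It follows that
$$n_1=\frac n3\,[1+o(1)],\qquad \lambda=\int_p\nu\,(|g|-f)\geq R\sigma\sqrt{n/3}\,[1-o(1)].$$
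Since $f\leq g^2$, $f\leq-g$ and $U\leq2RB$, equations (2.6) and (6.3) give
$$K\leq\int_p\varepsilon g^2=O(n),\qquad W\leq\|g\|^2=\frac n{3\sigma^2}\int US^2dx=O(nR^{3/4}).$$
Both are $o(\Lambda)$. Hence the ground state has $G\geq\Lambda\,[2/(3\sqrt3)-o(1)]$.

The function $(1-y)\sqrt y$ reaches its maximum $2/(3\sqrt3)$ only at $y=1/3$. Comparison with (6.4) shows that *in the ground state $n_0/n\to2/3$ as $R\to\infty$*. The rescaling $U(x)\to\ell^{-2}U(x/\ell)$, $n\to\ell^{-3}n$ leaves the fractions unchanged. So 2/3 is the exact infimum at every prescribed density.

## 7. Repulsion with a sign-changing Fourier transform

We now drop condition (2.1), thereby including potentials such as a repulsive step. We do not claim that a minimizer exists in this case, and work with minimizing sequences. Along them $G$ tends to a finite positive limit, by section 2.

Suppose a state has $G>0$ and $n_1>n/2$. Multiply $f$ and $g$ by $t=n/(2n_1)$ and put $n_0=n/2$. The new state is admissible, and $K$ and $W$ do not increase. The term $n_0\lambda$ increases by
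$$\lambda\,\frac{(2n_1-n)^2}{4n_1}\geq\frac G4\,(2y-1)^2 .$$
Along a minimizing sequence this gain must tend to zero. Thus *every minimizing sequence satisfies*
$$\liminf\frac{n_0}{n}\geq\frac12, \tag{7.1}$$
which extends the constant of [10] to this larger class.

To see that (7.1) is optimal, take $d=3$, $U=B-S\geq0$ and $n=1$. By (2.5),
$$\lambda=\int_p(\hat S-\hat B)(f+g)\leq2y\max\hat S+\tfrac12[S(0)+B(0)].$$
Hence every state has
$$G\leq\pi^{3/2}R\,[\,2y(1-y)+o(1)\,]. \tag{7.2}$$

As a trial state take $f=g=\frac12\hat S'$, where $S'$ is the function $S$ with $R$ replaced by $R'$. Then $n_1=\frac12$. Let $R'\to\infty$ at fixed $R$. The kinetic energy tends to $1/(4m)$, and $W=\frac14\int US'^2dx=O(R^{3/4})$ by (6.3). Furthermore,
$$\lambda=-\int US'dx\ \to\ (\hat S-\hat B)\big|_{p=1}=\pi^{3/2}R\,[1+o(1)],$$
since $\hat B$ at $p=1$ tends to zero as $R\to\infty$.

It follows that $\sup G\geq\pi^{3/2}R\,[\frac12-o(1)]$. By (7.2), every limiting value of $y$ along a minimizing sequence is $\frac12+o(1)$. So *the constant 1/2 is optimal for general repulsion*, and condition (2.1) cannot be omitted in (3.4).

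## 8. Contact interaction and the model of superfluid ⁴He

Let $\nu_p=\nu>0$ be constant, and restrict all momentum integrals to $|p|\leq p_c$. Put $M=\int_{|p|\leq p_c}1$. Equations (2.8) and (2.9) become
$$\xi_p=\varepsilon_p+2\nu n_0-\Delta,\qquad \Delta\Big(1+\frac\nu2\int_p\frac1{E_p}\Big)=\nu n_0, \tag{8.1}$$
which are equations (4.3) and (4.2) of [6].

Consider any solution with $n_0>0$. The second equation shows that $\Delta=\nu n_0(1-s^2)$ with $0<s<1$, and that $\int_p|g|=n_0s^2$. Define $s_p>0$ by
$$s_p^2=\frac{\xi_p-\Delta}{\xi_p+\Delta}=\frac{\varepsilon_p+2\nu n_0s^2}{\varepsilon_p+2\nu n_0}.$$
Then $s\leq s_p<1$, and (2.9) gives
$$f_p=\frac{(1-s_p)^2}{4s_p}=|g_p|\,\frac{1-s_p}{1+s_p}.$$
Integration yields
$$n_1\leq n_0\,\frac{s^2(1-s)}{1+s},\qquad n_1\leq\frac M{4s}. \tag{8.2}$$

The function $s^2(1-s)/(1+s)$ is largest when $s^2+s=1$. Its value there is $\phi^{-5}$, where $\phi=(1+\sqrt5)/2$. Multiplying the first inequality in (8.2) by the square of the second also gives $n_1^3\leq nM^2/16$. Thus, *for any density, coupling constant and cutoff,*
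$$\frac{n_{\rm pair}}{n}\leq\min\left\{\frac1{1+\phi^5},\ \left(\frac M{4n}\right)^{2/3}\right\},\qquad \frac1{1+\phi^5}=0.0827\ldots \tag{8.3}$$

The first constant is optimal. Fix $s=1/\phi$ and the product $\nu n_0$, which together determine $s_p$. Then $n_0=s^{-2}\int_p|g|$ defines $n_0$, and hence $\nu$, so that (8.1) holds. As $\nu n_0\to\infty$ we have $s_p\to s$ uniformly, and the first inequality in (8.2) becomes an equality.

The second bound in (8.3) shows that the pair fraction tends to zero at high density, uniformly in the coupling. For helium, reference [6] takes $p_c=1/r_0$ and $nr_0^3=0.36$, where $r_0$ is the core radius. Then $M=1/(6\pi^2r_0^3)$, and (8.3) gives
$$n_{\rm pair}/n<0.052 ,$$
in contrast with the value 0.90–0.95 found there.

The difference comes from the regularization. In equations (4.11) and (4.12) of [6], the integral that determines $\Delta$ is cut off at $p_c$, while the density integral extends to infinity. Pairs above the cutoff are then counted in the density, but their contribution to $\Delta$ is omitted. Once the same cutoff is used in both equations, the dominant pair condensate disappears.

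## 9. Discussion

We have determined the exact upper limits of the pair condensate fraction in the variational theory at zero temperature. In three dimensions they are 1/2 for general bounded integrable repulsion, 1/3 for repulsion with a non-negative Fourier transform, and $1/(1+\phi^5)$ for contact repulsion with a cutoff. In the second case the ground state is unique and its energy is strictly convex at any intensity of interaction. The non-uniqueness found in [8,9] is thus a thermal effect. The improvement from 1/2 to 2/3 is what makes our proof of uniqueness work, since it gives $\theta>1/2$ in (5.2).

These statements concern minimizers among homogeneous Gaussian states with the single-particle condensate at zero momentum. Except in section 8, they say nothing about other stationary solutions of (2.9). Nor are they bounds on the exact many-body ground state, and they do not apply to modified schemes such as [13], which do not minimize (2.3). They establish a limitation of the approximation: no repulsive potential of the classes considered reproduces the small condensate fraction of ⁴He. A variational account of that fraction must go beyond homogeneous Gaussian states or beyond purely repulsive forces.

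## References

1. Bogolyubov N.N., J. Phys. USSR, 1947, **11**, 23.
2. Moroni S., Boninsegni M., J. Low Temp. Phys., 2004, **136**, 129.
3. Girardeau M., Arnowitt R., Phys. Rev., 1959, **113**, 755.
4. Critchley R.H., Solomon A.I., J. Stat. Phys., 1976, **14**, 381.
5. Sütő A., Szépfalusy P., Phys. Rev. A, 2008, **77**, 023606.
6. Peletminskii A.S., Peletminskii S.V., Poluektov Yu.M., Condens. Matter Phys., 2013, **16**, 13603; arXiv:1303.5539.
7. Bulakhov M., Peletminskii A.S., arXiv:2506.13413.
8. Napiórkowski M., Reuvers R., Solovej J.P., Arch. Ration. Mech. Anal., 2018, **229**, 1037; arXiv:1511.05935.
9. Napiórkowski M., Reuvers R., Solovej J.P., Commun. Math. Phys., 2018, **360**, 347; arXiv:1511.05953.
10. Oldenburg J., J. Math. Phys., 2021, **62**, 071902; arXiv:2103.01672.
11. Mokrzański N., Pałuba B., arXiv:2401.14809.
12. OpenAI, Quantum depletion for fixed bounded repulsive potentials, preprint, 2026, github.com/openai/math.
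13. Yukalov V.I., Kleinert H., Phys. Rev. A, 2006, **73**, 063612.
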